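\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{break}\theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theorembodyfont{\upshape}\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathfrak M}\newcommand{\lie}{\mathfrak g}
\newcommand{\eps}{\varepsilon}\newcommand{\ph}{\varphi}
\newcommand{\Ran}{\operatorname{Ran}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\mybox}{\hspace*{\fill}\rule{2mm}{2mm}}
\title{Invisible Fields and Prescribed Scattering Operators\\ beyond the Short-Range Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

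\begin{abstract}\noindent
For a nonrelativistic quantum particle in $\R^\nu$, $\nu\ge2$, the scattering operator is known to determine the field under suitable decay conditions. We show that existence and asymptotic completeness of the wave operators are not enough for this. Every unitary operator commuting with the free Hamiltonian is the scattering operator of a smooth field with $V=O(|x|^{-2/3+\eps})$, $\nabla V=O(|x|^{-1+\eps})$ and a vector potential of medium range. The field may be prescribed arbitrarily on a ball. No magnetic field is needed if the operator satisfies reciprocity. In particular, there are nonzero real potentials with $S=1$, which are invisible from all directions at all energies. The exponent $1$ for the field strength is optimal: if the field strength is $O(|x|^{-\mu})$ with $\mu>1$, then $S=1$ forces the field to vanish. The potentials are assembled from phase plates and bundles of waveguides at increasing distances.
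\end{abstract}

\section{Introduction}
Let $V$ be a real electric potential and $A$ a real vector potential on $\R^\nu$, $\nu\ge2$, both tending to zero at infinity. The force on a charged particle is given by $\nabla V$ and by the magnetic field $B_{jl}=\partial_jA_l-\partial_lA_j$. In suitable units, the interacting and the free motion in $\HH=L^2(\R^\nu)$ are generated by
\[ H=(p-A)^2+V,\qquad H_0=p^2,\qquad p=-i\nabla . \]
The wave operators and the scattering operator are
\[ \Omega_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0},\qquad S=\Omega_+^*\Omega_- , \]
if these unmodified limits exist. We call $\Omega_\pm$ \emph{complete} if both ranges equal the spectral subspace of $H$ for $(0,\infty)$. Then $H$ has no singular continuous spectrum and no positive eigenvalues, and $S$ is unitary and commutes with $H_0$. If $A=0$, it also satisfies the \emph{reciprocity} relation $\CC S\CC=S^*$, where $\CC$ is complex conjugation in position space.

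A basic theorem of inverse scattering says that $S$ determines a short-range potential. It goes back to Faddeev \cite{fa}, and general versions are due to Sait\=o \cite{sa} and to Enss and Weder \cite{ew}. Isozaki and Kitada \cite{ik} and Yafaev \cite{ya} treated smooth long-range potentials by means of modified wave operators. Magnetic fields were included by Arians \cite{ar} and Nicoleau \cite{ni}. Loss and Thaller \cite{lt} observed that $\Omega_\pm$ exist for transversal $A=O(|x|^{-\mu})$, $\mu>1/2$, although $A$ is not short-range. Jung \cite{ju} calls such a vector potential \emph{medium-range}, allowing in addition an integrable longitudinal part. For $\nu=2,3$ he reconstructs $B$ from $S$, when $B=O(|x|^{-3/2-\eps})$ is possibly discontinuous and $V$ is short-range.

In these results, one decay condition provides both the existence of $S$ and its high-energy limit. One may ask whether $S$ determines the field whenever it exists and the wave operators are complete. The data are strongly overdetermined, since the kernel of $S$ depends on $2\nu-1$ variables. Accordingly, the known examples of non-uniqueness either use part of the data or are one-dimensional. There are transparent potentials at a single energy \cite{sab, gn} and complex potentials that are invisible below a given energy \cite{lm}, and there is approximate cloaking at a fixed energy \cite{gklu}. For Jacobi and CMV matrices of Szeg\H o class, uniqueness may fail \cite{vy, gkpy}. We know of no earlier example with $\nu\ge2$ in which two different fields have the same full scattering operator. This paper has three purposes:
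\begin{itemize}
\item To answer the question in the negative, by constructing invisible potentials.
\item To characterize the scattering operators that occur in a class of decaying fields.
\item To find the rate of decay of the field strength at which invisibility sets in.
\end{itemize}

\begin{dfn}[Decay Conditions]\label{Dp}
$\PP$ is the Fr\'echet space of pairs $(V,A)$ of real $C^\infty$ potentials for which the seminorms
\[ \sup_x\,\langle x\rangle^{\sigma(2+|\alpha|)}|\partial^\alpha V(x)|,\qquad
\sup_x\,\langle x\rangle^{3\sigma+|\alpha|}|\partial^\alpha A(x)| \]
are finite for all multi-indices $\alpha$ and all $0<\sigma<1/3$. Here $\langle x\rangle=(1+|x|^2)^{1/2}$.
\end{dfn}

Thus $V=O(|x|^{-2/3+\eps})$, $\nabla V=O(|x|^{-1+\eps})$, $A=O(|x|^{-1+\eps})$ and $B=O(|x|^{-2+\eps})$ for every $\eps>0$.

\begin{thm}[Prescribed Scattering Operator]\label{Tm}
Let $\nu\ge2$, and let $S$ be any unitary operator on $\HH$ that commutes with $H_0$. Let $V_1,A_1$ be real and in $C_0^\infty$, and fix a ball in $\R^\nu$.

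$1$. Every neighborhood of $(V_1,A_1)$ in $\PP$ contains a pair $(V,A)$ with the following properties. It agrees with $(V_1,A_1)$ on the ball, and $x\cdot(A-A_1)=0$. Its wave operators exist and are complete, and $\Omega_+^*\Omega_-=S$.

$2$. If $A_1=0$ and $\CC S\CC=S^*$, one can take $A=0$.
\end{thm}

\begin{cor}[Invisible Potentials]
Any real $C^\infty$ function on $\R^\nu$, $\nu\ge2$, agrees on any given ball with a potential $V$, $(V,0)\in\PP$, such that the wave operators of $-\Delta+V$ exist, are complete, and satisfy $S=1$.
\end{cor}

\begin{thm}[Integrable Field Strength]\label{Ts}
Let $\nu\ge2$. Suppose that $V$ and $A$ are smooth, tend to zero at infinity, and satisfy $|\nabla V|+|B|\le C\langle x\rangle^{-\mu}$ with $\mu>1$. Suppose that the wave operators exist and are complete. If $S$ commutes with $p$, for instance if $S=1$, then $V=0$ and $B=0$.
\end{thm}

\begin{rmk}[Scope]
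1. The conditions on $S$ in Thm.~\ref{Tm} are necessary. So the theorem characterizes the scattering operators of fields in $\PP$ with complete wave operators. Each of them is attained on a dense subset of $\PP$, and it gives no information on the field in any bounded region.

2. The vector potential in Thm.~\ref{Tm} is of medium range, and $B$ satisfies the hypotheses of \cite{ju}. Only the short-range condition on $V$ is violated. A decay rate above $1/2$, which is harmless for a transversal $A$, destroys uniqueness for both $V$ and $B$ when it is granted to $V$.

3. By Thm.~\ref{Ts}, the number $1/3$ in Def.~\ref{Dp} cannot be increased. Invisible fields of strength $O(|x|^{-\mu})$ exist for every $\mu<1$ and for no $\mu>1$. We do not claim that $2/3$ is optimal when only $|V|$ is restricted, see Sec.~\ref{Sc}.
\end{rmk}

The idea is that a weak potential far from the origin can act on outgoing waves as a lossless optical element, at all energies of a given band simultaneously. Such elements generate all unitaries commuting with $H_0$. So the error in $S$ can be corrected again and again at increasing distances. The difficulty is to keep the time limits convergent, since each element distorts the wave strongly while it passes. We solve this by letting only one narrow wedge of directions interact at a time.

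Several tools are borrowed. The iteration is in the spirit of Anosov and Katok \cite{ak}. The phase plates combine the adiabatic theorem \cite{ka, asy} for a double well, cf.~\cite{djt}, with the Lie bracket method of ensemble control \cite{lk}. The guided modes are Gaussian beams \cite{ra}, and their lengths are equalized by Nash's corrugations \cite{na}. Magnetic fields enter through the gauge transformation formula of \cite{ju}. Thm.~\ref{Ts} is a variant of the Enss--Weder high-energy argument. Slowly decaying potentials also serve as lenses in the recent counterexample of Becker and Yang \cite{by} to Simon's $L^2$ conjecture, which concerns the spectral type of $H$.

The optical elements are constructed in Sec.~\ref{So} and combined in Sec.~\ref{Sw}. Thm.~\ref{Tm} is proved in Sec.~\ref{Sf} and Thm.~\ref{Ts} in Sec.~\ref{Sh}. Sec.~\ref{Sc} lists what remains open.

\section{Distant Potentials as Optical Elements}\label{So}

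\subsection{Realizable Transformations}
Call $H$ \emph{finite} if its potentials are in $C_0^\infty$. Then the wave operators exist and are complete \cite[Ch.~14]{ho}; positive eigenvalues are excluded by Rellich's lemma and unique continuation. Fix a translation invariant metric on $\PP$ that dominates the supremum norm. A perturbation in $C_0^\infty$ is \emph{$\eps$-small} if it vanishes for $|x|\le1/\eps$ and its distance from $0$ is less than $\eps$. Put
\[ \Omega_t(H)=e^{itH}e^{-itH_0},\qquad
d_\pm(H,H';\psi)=\sup_{\pm t\ge0}\|\Omega_t(H)\psi-\Omega_t(H')\psi\| . \]
This is a pseudometric in $H,H'$ and a seminorm in $\psi$. It is at most $2\|\psi\|$, and it dominates $\|\Omega_\pm(H)\psi-\Omega_\pm(H')\psi\|$.

\begin{lem}[Uniform Cook Estimate]\label{Lc}
Let $H_j\to H$ in the strong resolvent sense. If $\|(H_j-H_0)e^{-itH_0}\psi\|$ and $\|(H-H_0)e^{-itH_0}\psi\|$ have a common integrable majorant on $\pm t\ge0$, then $d_\pm(H,H_j;\psi)\to0$.
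\end{lem}

\noindent\textbf{Proof}: For $\pm t\ge T$ and each of the Hamiltonians, $\|\Omega_t\psi-\Omega_{\pm T}\psi\|$ is bounded by the tail integral of the majorant. For $|t|\le T$ the convergence is uniform. \mybox

\medskip
Choose any orthonormal coordinates $x=(z,y,x'')$, where $x''$ is absent if $\nu=2$. A \emph{wedge} of half-angle $\delta\le\pi/6$ is a set
\[ \Gamma=\{|y|\le z\tan\delta\},\qquad\text{and we put } J=(-\delta,\delta). \]
If $\hat\psi\in C_0^\infty(\R^\nu\setminus\Gamma)$, then $\|1_\Gamma(x)e^{-itH_0}\psi\|$ decays rapidly as $t\to+\infty$ by nonstationary phase. So Lemma~\ref{Lc} and a density argument give, for finite $H$ and any $\psi$,
\begin{equation}\label{loc} d_+(H,H+W;\psi)\le2\|1_\Gamma(p)\psi\|+o(1)\qquad(\eps\to0), \end{equation}
uniformly in all $\eps$-small electric potentials $W$ supported in $\Gamma$.

\begin{dfn}[Realizable Isometries]
A \emph{test pair} $(H,\psi)$ consists of a finite Hamiltonian and a vector. An isometry $U$ of $\HH$ is \emph{realizable in $\Gamma$} if, for any $\eps>0$ and finitely many test pairs, there is an $\eps$-small real $W$ supported in $\Gamma$ such that for all these pairs
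\[ \|\Omega_+(H+W)U\psi-\Omega_+(H)\psi\|<\eps . \]
\end{dfn}

Strong limits of realizable isometries are realizable. So are products $U_2U_1$: choose $W_1$ for $U_1$, and then $W_2$ for $U_2$ and the pairs $(H+W_1,U_1\psi)$.

Let $(r,\ph)$ be polar coordinates for $(z,y)$, and $(k,\ph)$ polar coordinates for the corresponding momentum. For $a\in C_0^\infty((0,\infty)\times J)$ put
\[ v_k[a](z,y)=e^{i\pi/4}\Big(\frac k{2\pi}\Big)^{1/2}\int e^{ik(z\cos\theta+y\sin\theta)}a(k,\theta)\,d\theta,\qquad
\psi[a]=\frac1{\sqrt{2\pi}}\int v_k[a]\,dk . \]
Then $(-\Delta-k^2)v_k[a]=0$. The Fourier transform of $\psi[a]$ is $e^{i\pi/4}k^{-1/2}a$, so $\|\psi[a]\|=\|a\|_{L^2(dk\,d\ph)}$.

We regard an isometry of $L^2((0,\infty)\times J)$ as an isometry of $\HH$, which does not act on $x''$ and is the identity on states with momenta outside $\Gamma$. By (\ref{loc}) and linearity, its realizability needs to be checked only for vectors $\psi[a]\otimes\psi''$, where $\psi''$ is a Schwartz function. The finitely many amplitudes $a$ involved are supported in the interior of $I\times J'$, for compact intervals $I\subset(0,\infty)$ and $J'\subset J$. Fix $\zeta\in C_0^\infty$, supported in the interior of $J'$, with $\zeta(\ph)=1$ near their supports. The potentials below depend on $I$, $J'$ and $\zeta$, but not otherwise on the test pairs.

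\subsection{Stationary Beams}
Let $R\to\infty$. We write $O^*(X)$ for $O(X\log^CR)$ with some $C$. In the $(z,y)$-plane consider the slab $\Sigma=\{R\le z\le8R\}$, its entrance $\Sigma_-=\{R\le z\le2R\}$ and its exit $\Sigma_+=\{7R\le z\le8R\}$. For a family $f=(f_k)_{k\in I}$ put
\[ \|f\|_\Sigma=\sup_k\big(\|f_k\|_{L^2(\Sigma)}+R^{-1}\|\partial_kf_k\|_{L^2(\Sigma)}\big), \]
and likewise for $\Sigma_\pm$. Fix $0<\sigma<1/3$ and $a$. Suppose that for each $R$ we are given:
\begin{itemize}
\item a smooth real planar potential $W_R$, supported in the wedge and in $2R\le z\le7R$, with $\partial^\alpha W_R=O^*(R^{-\sigma(2+|\alpha|)})$;
\item an outgoing amplitude $a_R\in C_0^\infty(I\times J)$;
\item a \emph{beam} $b_k$ on $\Sigma$, smooth in $(k,z,y)$, supported in the wedge and in $k\in I$, with $\|\partial_k^lb_k\|_{L^2(\Sigma)}=O(R^{l+1})$ for all $l$.
\end{itemize}
The error of these data is
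\begin{multline}\label{err} \EE_R=R^{1/2}\|(-\Delta+W_R-k^2)b\|_\Sigma\\
+R^{-1/2}\sum_{|\alpha|\le1}\big(\|\partial^\alpha(b-v[a])\|_{\Sigma_-}+\|\partial^\alpha(b-v[a_R])\|_{\Sigma_+}\big). \end{multline}
Put $\kappa=1/3-\sigma$ and $\tilde W_R=W_R(z,y)\chi(x''/R^{1+\kappa})$, where $\chi\in C_0^\infty$, $0\le\chi\le1$, and $\chi=1$ on the unit ball. The seminorms of $\tilde W_R$ with index less than $\sigma/(1+\kappa)$ tend to $0$. So for given $\eps$, the potential $\tilde W_R$ is $\eps$-small if $\sigma$ is close to $1/3$ and $R$ is large.

\begin{lem}[From Beams to Wave Operators]\label{Lb}
Let $H$ be finite, $\psi=\psi[a]\otimes\psi''$ and $\psi_R=\psi[a_R]\otimes\psi''$. With $C$ depending only on $I$,
\[ \limsup_{R\to\infty}\|\Omega_+(H+\tilde W_R)\psi_R-\Omega_+(H)\psi\|\le C\|\psi''\|\limsup_{R\to\infty}\EE_R . \]
\end{lem}

\noindent\textbf{Proof}: Take cutoff functions $\chi_\pm(z/R)$ such that $\chi_-$ falls from $1$ to $0$ inside $\Sigma_-$ and $\chi_+$ rises from $0$ to $1$ inside $\Sigma_+$. Put
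\[ u_k=\chi_-v_k[a]+\chi_+v_k[a_R]+(1-\chi_--\chi_+)b_k,\qquad f_k=(-\Delta+W_R-k^2)u_k . \]
Then $f_k$ is supported in $\Sigma$, and $R^{1/2}\|f\|_\Sigma\le C\EE_R$. Let $u'(t)=(2\pi)^{-1/2}\int e^{-itk^2}u_k\,dk$, define $f(t)$ in the same way, and put $u(t)=u'(t)\otimes e^{it\Delta}\psi''$. Then
\[ g(t):=(H_0+\tilde W_R-i\partial_t)u(t)=f(t)\otimes e^{it\Delta}\psi''+W_Ru'(t)\otimes(\chi-1)e^{it\Delta}\psi'' . \]
The Cauchy--Schwarz inequality and Plancherel's theorem in the variable $k^2$ give
\[ \int\|f(t)\|\,dt\le\Big(\pi\int(R+t^2/R)\|f(t)\|^2dt\Big)^{1/2}\le C\EE_R . \]
Integration by parts in $k$ gives $\|W_Ru'(t)\|\le C_lR(1+|t|/R)^{-l-2}$. Moreover, $\|(\chi-1)e^{it\Delta}\psi''\|\le C_l((1+|t|)R^{-1-\kappa})^l$. The integral of the product is $O(R^{2-\kappa l})$ for every $l$. Hence $\int\|g\|\,dt\le C\|\psi''\|\EE_R+o(1)$.

The function $u(t)$ equals $e^{-itH_0}\psi$ for $z\le R$ and $e^{-itH_0}\psi_R$ for $z\ge8R$. Its part in the slab tends to $0$ as $t\to\pm\infty$ by the Riemann--Lebesgue lemma. Both free waves travel in the positive $z$-direction. So $u(t)$ is asymptotic to $e^{-itH_0}\psi$ as $t\to-\infty$, and to $e^{-itH_0}\psi_R$ as $t\to+\infty$. For fixed $T$, Duhamel's formula for $H_0+\tilde W_R$ on $(-\infty,T]$ yields
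\[ \|u(T)-e^{-iTH_0}\psi\|\le\int\|g\|\,dt+\|\tilde W_R\|_\infty\int_{-\infty}^T\|1_{z\ge0}\,e^{-itH_0}\psi\|\,dt , \]
and the last term tends to $0$. For large $R$ we have $(H-H_0)u(t)=(H-H_0)e^{-itH_0}\psi$. So Duhamel's formula for $H+\tilde W_R$ on $[T,\infty)$ yields
\[ \|\Omega_+(H+\tilde W_R)\psi_R-e^{iT(H+\tilde W_R)}u(T)\|\le\int\|g\|\,dt+\int_T^\infty\|(H-H_0)e^{-itH_0}\psi\|\,dt . \]
Now let $R\to\infty$ and then $T\to\infty$. \mybox

\medskip
Two computations will be used to estimate $\EE_R$. First, stationary phase gives
\begin{equation}\label{sp} v_k[a]=r^{-1/2}e^{ikr}\big(a(k,\ph)+O(1/r)\big)\qquad\text{in }\Sigma, \end{equation}
with rapid decay outside the wedge, and the same holds after applying $\nabla$ and $R^{-1}\partial_k$. Thus a beam equal to $r^{-1/2}e^{ikr}a$ on $\Sigma_-$ contributes $O(1/R)$ to the entrance term of (\ref{err}). The same applies at the exit when $a_R$ is a fixed amplitude times $e^{i\alpha_R(k)}$ with $\alpha_R'=O(R)$.

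Second, let $(s,\ph)$ be orthogonal coordinates in which the Euclidean metric is $R^2(\lambda^2ds^2+\xi^2d\ph^2)$, where $\lambda^{\pm1}$, $\xi^{\pm1}$ and their derivatives are bounded. Let $m\ge1$ and
\begin{equation}\label{beam} b=(R\xi)^{-1/2}e^{ikRs}\,w(s,\ph,\eta)\big|_{\eta=m\ph} . \end{equation}
Writing out the Laplacian gives $(-\Delta+W-k^2)b=(R\xi)^{-1/2}e^{ikRs}(Lw+\mathcal Rw)$ with
\begin{align*}
Lw&=-\frac{m^2}{R^2\xi^2}\,\partial_\eta^2w+Ww+k^2(\lambda^{-2}-1)w-\frac{ik}{R\lambda^2}\big(2\partial_sw-w\,\partial_s\log\lambda\big),\\
|\mathcal Rw|&\le CR^{-2}\Big(m\sum_{|\gamma|\le1}|\partial^\gamma\partial_\eta w|+\sum_{|\gamma|\le2}|\partial^\gamma w|\Big).
\end{align*}
Here $\partial^\gamma$ acts on $(s,\ph)$. The beam covers an area $O(R^2)$. So the first term of (\ref{err}) tends to $0$ as soon as $Lw+\mathcal Rw$ and its image under $R^{-1}\partial_k$ are $o(1/R)$.

\subsection{Phase Plates}
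We need phases with arbitrary dependence on the energy, including time advances. They come from a control problem on $\T=\R/2\pi\mathbb Z$, with normalized measure.

\begin{lem}[Control of the Phase]\label{Le}
Let $\alpha\in C(I)$ be real and $\eps>0$. There are $T>0$ and a real $q\in C_0^\infty((0,T)\times\T)$ such that the solution of
\begin{equation}\label{cell} i\partial_\tau w=k^{-1}\big(-\partial_\eta^2+q(\tau,\eta)\big)w,\qquad w|_{\tau=0}=1, \end{equation}
satisfies $\|w(T)-e^{i\alpha(k)}\|_{L^2(\T)}<\eps$ for all $k\in I$.
\end{lem}

\noindent\textbf{Proof}: By Duhamel's formula, it suffices to find $q$ piecewise smooth in $\tau$. We use the adiabatic theorem \cite{ka, asy} in the following form. Suppose that a smooth path of potentials has a simple eigenvalue with real normalized eigenfunction. If the path is run slowly, the initial eigenfunction is mapped to $e^{-ic/k}$ times the final one, up to an arbitrarily small error, uniformly in $k\in I$. The real number $c$ is the time integral of the eigenvalue.

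Let $q_0\ge0$ be smooth and even, vanishing exactly on the two intervals $\pm[\pi/4,3\pi/4]$. Let $q_1$ be smooth and odd, with $|q_1|\le1$ and $q_1=\pm1$ on these intervals. Let $e_1,e_2$ be their positive normalized Dirichlet ground states, and identify the span with $\mathbb C^2$. Consider $-\partial_\eta^2+Mq_0+\gamma q_1$ for $|\gamma|\le1$. As $M\to\infty$, the resolvents converge in norm to those of the Dirichlet operators, by monotone convergence of forms and compactness. The limiting eigenvalues are $4\pm\gamma$, $16\pm\gamma,\dots$ So for large $M$ the two lowest eigenvalues are separated from the rest. Both are simple, because the lowest one is. Up to signs, their eigenfunctions converge
\[ \text{to } e_1,\,e_2\ \ (\gamma=-1),\qquad\text{to } e_2,\,e_1\ \ (\gamma=1),\qquad\text{to }(e_1\pm e_2)/\sqrt2\ \ (\gamma=0). \]
In the last case we used that the ground state is even.

Let $\mathcal K$ be the set of continuous maps $I\to U(2)$ that can be approximated on $\mathbb C^2$, uniformly in $k$, by propagators of (\ref{cell}). It is closed under products and uniform limits. Keep $\gamma=\pm1$ fixed for a suitable time and add a constant to the potential. This shows that $\operatorname{diag}(e^{ic_1/k},e^{ic_2/k})\in\mathcal K$ for all real $c_1,c_2$.

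Now pass slowly from $\gamma=-1$ to $\gamma=0$, and cancel the two adiabatic phases by a diagonal element. This gives a constant matrix $Q\in\mathcal K$ with $Q\sigma_3Q^{-1}=\sigma_1$, where $\sigma_j$ are the Pauli matrices. The reverse passage gives $Q^{-1}\in\mathcal K$. So $\mathcal K$ contains $e^{ic\sigma_3/k}$ and $e^{ic\sigma_1/k}$ for all real $c$. Since $[\sigma_1,[\sigma_1,\sigma_3]]=4\sigma_3$, the product formulas for sums and commutators show that it contains $e^{iP(1/k)\sigma_3}$ for every odd real polynomial $P$. By Weierstrass' theorem, $e^{i\alpha\sigma_3}\in\mathcal K$.

Finally, pass slowly from $q=0$ to $q=Mq_0-q_1$, adding constants that keep the ground state energy zero. This maps $1$ approximately to $e_1$. Apply $e^{i\alpha\sigma_3}$ and pass back. \mybox

\begin{prop}[Phase Plates]\label{Pp}
For every smooth real $\alpha$ on $(0,\infty)$, the operator $a\mapsto e^{i\alpha(k)}a$ is realizable in $\Gamma$.
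\end{prop}

\noindent\textbf{Proof}: Take $T$, $q$ and the solution $w^0(k,\tau,\eta)$ from Lemma~\ref{Le}, and extend $q$ by zero. Use polar coordinates $r=Rs$, so that $\lambda=1$ and $\xi=s$. Put
\[ m=\sqrt{24TR},\qquad\tau(s)=12T\Big(\frac13-\frac1s\Big),\qquad W_R=\frac{m^2}{R^2s^2}\,\zeta(\ph)\,q(\tau(s),m\ph). \]
Then $W_R$ is supported in $3\le s\le4$, and $\partial^\gamma W_R=O(R^{-1-|\gamma|/2})$. Define $b$ by (\ref{beam}) with $w=a(k,\ph)w^0(k,\tau(s),\eta)$, and let $a_R=e^{i\alpha}a$. Since $\tau'=m^2/(2Rs^2)$, equation (\ref{cell}) says $Lw=0$. Moreover, $\mathcal Rw=O(R^{-3/2})$.

At the entrance, $w^0=1$. At the exit, $\|w^0-e^{i\alpha}\|_{L^2(\T)}<\eps$, because the free evolution for $\tau\ge T$ preserves this norm. When $\nabla$ or $R^{-1}\partial_k$ falls on $w^0$, it gains a factor $O(R^{-1/2})$. Averaging over the fast variable $m\ph$ therefore gives $\limsup\EE_R\le C\eps$, where $C$ does not depend on $q$ or $T$. Lemma~\ref{Lb} finishes the proof. \mybox

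\subsection{Bundles of Waveguides}
For a smooth function $\Theta$ on $J$ with $\Theta'>0$, define the isometry $\Theta_*$ by
\[ (\Theta_*a)(k,\Theta(\ph))=\Theta'(\ph)^{-1/2}a(k,\ph), \]
extended by zero outside $\Theta(J)$. Fix an increasing diffeomorphism $\iota:J\to\R$. With the unitary Fourier transform on $\R$, put
\[ (\mathcal F_kf)(\tau)=k^{1/2}\hat f(k\tau),\qquad\Phi=\iota_*^{-1}\mathcal F_k\,\iota_* . \]
Then $\Phi$ is unitary and $\Phi^4=1$.

\begin{prop}[Waveguides]\label{Pw}
$1$. $\Theta_*$ is realizable in $\Gamma$ for every smooth $\Theta:J\to J$ with $\Theta'>0$.

$2$. $\Phi$ is realizable in $\Gamma$.
\end{prop}

The wave will be captured in many thin guides, which are bent and then release it. In the scaled plane $(z,y)/R$, again with coordinates $(z,y)$, the guides follow curves labeled by $\ph\in J'$. They start as rays from the origin, and they end as lines $y=Y_+(z,\ph)$, which are orthogonal to the level sets of a function $s_+$:
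\begin{enumerate}
\item[(a)] for item 1, $Y_+=z\tan\Theta(\ph)$ and $s_+=r$;
\item[(b)] for item 2, $Y_+=c\,\iota(\ph)$ and $s_+=z$, where $c>0$ and $|c\,\iota|<\tan\delta$ on $J'$.
\end{enumerate}

\begin{lem}[Curves of Equal Length]\label{Ll}
There is a smooth family of curves $y=Y(z,\ph)$, $z>0$, $\ph\in J'$, in the interior of the wedge, with $\partial_\ph Y>0$, $Y=z\tan\ph$ for $z\le4$, and $Y=Y_+$ for $z\ge5$. The arc length $s$ from the origin satisfies $s=s_++s_0$ for $z\ge5$, with a constant $s_0>0$. None of the curves is straight.
\end{lem}

\noindent\textbf{Proof}: Let $Y^0$ be a convex combination of $z\tan\ph$ and $Y_+$, with a smooth weight that depends on $z$ and changes inside $(4,5)$. It has the required properties, except those concerning length and straightness. With $0\ne\chi\in C_0^\infty(4,5)$, put $Y=Y^0+N^{-1}\gamma\,\chi(z)\sin Nz$. Let $E_N(\gamma,\ph)$ be the value of $s-s_+$ on this curve for $z\ge5$. As $N\to\infty$, it converges in $C^1_{\rm loc}$ to
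\[ E(\gamma,\ph)=\mathrm{const}(\ph)+\int_4^5\frac1{2\pi}\int_0^{2\pi}\sqrt{1+(\partial_zY^0+\gamma\chi\cos t)^2}\,dt\,dz . \]
This function is even in $\gamma$, has $\partial_\gamma^2E>0$, and tends to $\infty$ with $\gamma$. Fix $s_0>0$ with $s_0>\max_\ph E(0,\ph)$. By the implicit function theorem, $E_N=s_0$ has smooth solutions $\gamma_N(\ph)$ for large $N$, which are bounded in $C^1$. So for large $N$ the curves still satisfy $\partial_\ph Y>0$ and lie in the wedge. A straight curve would give $s_0=0$. \mybox

\medskip
\noindent\textbf{Proof} of Prop.~\ref{Pw}:

a) \emph{The potential.} Let $m=R^{1-\sigma}$. All functions of the scaled plane are evaluated at $(z,y)/R$. Regard the label $\ph$ as a function on the region covered by the curves, and put $\xi=1/|\nabla\ph|$. Where the curves are straight, $(s,\ph)$ are orthogonal coordinates with $\lambda=1$.

Near the curve $\ph_j=2\pi j/m$, let $s_j$ be the function that equals $s$ on this curve and is constant on the orthogonal trajectories of the family. Then $(s_j,\ph)$ are orthogonal coordinates, with uniform bounds and with $\lambda=1$ on the curve. The function $\beta=-\partial_\ph\log\lambda$ is, up to sign, $\xi$ times the curvature of the curves. So it does not depend on $j$, and it vanishes outside $4\le z\le5$. Take $0\le\chi_0\in C_0^\infty(2,7)$ with $\chi_0=1$ on $[3,6]$, and put
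\[ g=\chi_0(z)\Big(\int\beta^2\xi^2\,ds\Big)^{1/2}\log^2R,\qquad
\vartheta=\frac{k^3R^3}{2m^4}\int^s\frac{\beta^2\xi^2}{g^2}\,ds . \]
The first integral is taken over the whole curve through the point, and it is positive by Lemma~\ref{Ll}. The second is taken up to the point. Thus $g$ depends only on $\ph$ for $3\le z\le6$. We have $\vartheta=0$ for $z\le4$, and $\vartheta=\vartheta_+:=k^3R^3/(2m^4\log^4R)$ for $z\ge5$. Note that $\vartheta_+$ does not depend on $\ph$.

Let $\Psi$ be smooth, even, $2\pi$-periodic and nondecreasing on $[0,\pi]$, with $\Psi(\eta)=\eta^2/2$ for $|\eta|\le2$. Put $w_0(g,\eta)=c_0(g)e^{-g\Psi(\eta)}$, normalized in $L^2(\T)$, so that $w_0(0,\eta)=1$. Define
\[ W_R=\zeta(\ph)\,\frac{m^2}{R^2\xi^2}\,\frac{\partial_\eta^2w_0}{w_0}
=\zeta(\ph)\,\frac{m^2}{R^2\xi^2}\,\big(g^2\Psi'(m\ph)^2-g\Psi''(m\ph)\big). \]
It has the required support, and $\partial^\alpha W_R=O^*(R^{-\sigma(2+|\alpha|)})$.

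b) \emph{Capture and release.} Define $X(g,\eta)$ by $X(g,0)=0$ and
\[ \partial_\eta X=w_0^{-2}\int_\eta^\pi\partial_gw_0^2\,d\eta'
=\int_\eta^\pi e^{-2g(\Psi(\eta')-\Psi(\eta))}\,\partial_g\log w_0^2(g,\eta')\,d\eta' . \]
As $w_0^2$ is even and has constant mean, $X$ is even and periodic. The exponent is nonpositive for $0\le\eta\le\pi$, so $X$ and its derivatives grow at most polynomially in $g$. For $z\le3.9$ and for $z\ge5.1$, define $b$ by (\ref{beam}) with
\[ w=a(k,\ph)\,w_0(g,\eta)\,\exp\big\{i\vartheta+ikRm^{-2}\xi^2(\partial_sg)X(g,\eta)\big\}. \]
In $Lw$, the potential cancels the term with $\partial_\eta^2w_0$. The terms of order $1/R$ add up to $a\exp\{\dots\}$ times
\[ -\frac{ik}R\,\frac{\partial_sg}{w_0}\Big(\partial_gw_0^2+\partial_\eta(w_0^2\,\partial_\eta X)\Big)=0 . \]
What remains is $Lw=O^*(m^{-2})$ and $\mathcal Rw=O^*(mR^{-2})$.

c) \emph{Bending.} For $3\le z\le6$, work in the strips $|\eta|\le1$, where now $\eta=m(\ph-\ph_j)$. There $W_R=m^2R^{-2}\xi^{-2}(g^2\eta^2-g)$ on the support of $a$. Use (\ref{beam}) in the coordinates $(s_j,\ph)$, with
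\[ w=a(k,\ph)\,c_0(g)\,e^{-g(\eta+\eta_0)^2/2}\,e^{i\vartheta},\qquad \eta_0=\frac{R^2}{m^3}\,\frac{k^2\beta\xi^2}{g^2}=O(R^{3\sigma-1}). \]
The shift $\eta_0$ tends to $0$ because $\sigma<1/3$. We have $\lambda^{-2}-1=2\beta\eta/m+O(m^{-2})$. Completing the square,
\[ \Big(-\frac{m^2}{R^2\xi^2}\partial_\eta^2+W_R+\frac{2k^2\beta\eta}m\Big)w
=-\frac{m^2g^2\eta_0^2}{R^2\xi^2}\,w=-\frac{2k}R(\partial_s\vartheta)\,w , \]
where $\partial_s$ is the arc length derivative along the curves. Since $\partial_{s_j}=\lambda\partial_s$ and $\lambda=1+O(1/m)$, this cancels the contribution of $e^{i\vartheta}$ to the last term of $Lw$, up to $O(R^2m^{-5})$. The other terms of $Lw$ are $O^*(m^{-2})$ from the expansion of $\lambda^{-2}$, $O^*(Rm^{-3})$ from $\partial_{s_j}\eta_0$, and $O^*(R^{-1}m^{-1})$ from $\partial_{s_j}\log\lambda$. The derivatives of $\vartheta$ are $O(R^3m^{-4})$, so $\mathcal Rw=O^*(mR^{-2}+Rm^{-3}+R^4m^{-8})$. In both b) and c) we obtain
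\[ Lw+\mathcal Rw=R^{-1}O^*(R^{-\sigma}+R^{3\sigma-1})=o(1/R). \]
The same bound holds after applying $R^{-1}\partial_k$.

Cut each of these modes off smoothly in $1/2\le|\eta|\le1$, and sum over $j$. As $g\ge C^{-1}\log^2R$ here, the resulting error is $O(R^{-\infty})$. On $3\le z\le3.9$ and on $5.1\le z\le6$ we have $s_j=s$ and $\eta_0=\partial_sg=0$. So the sum differs there from the beam of b) by $O(R^{-\infty})$. A partition of unity in $z$ joins them to one beam $b$, for which the first term of (\ref{err}) tends to $0$. At the entrance, $b=r^{-1/2}e^{ikr}a$.

d) \emph{The exit.} We return to unscaled coordinates and put $\alpha_R(k)=kRs_0+\vartheta_+$. In case (a), the beam on $\Sigma_+$ is $r^{-1/2}e^{ikr}a_R$ with $a_R=e^{i\alpha_R}\Theta_*a$. By (\ref{sp}), $\EE_R\to0$. Fix $R$ large according to Lemma~\ref{Lb}, and then remove the factor $e^{i\alpha_R}$ by a more distant phase plate. This proves item~1.

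In case (b), the beam on $\Sigma_+$ is $R^{-1/2}e^{ikz+i\alpha_R}f(k,y/R)$ with $f=(c\,\iota)_*a$. Take $\zeta_1\in C_0^\infty(J)$ equal to $1$ near $0$, and put
\[ a_R(k,\theta)=e^{i\alpha_R-i\pi/4}(kR)^{1/2}\cos\theta\;\zeta_1(\theta)\,\hat f(k,kR\sin\theta). \]
The substitution $q=kR\sin\theta$ gives
\[ v_k[a_R]=R^{-1/2}e^{ikz+i\alpha_R}\frac1{\sqrt{2\pi}}\int e^{iqy/R}\,e^{ikz(\cos\theta-1)}\zeta_1(\theta)\,\hat f(k,q)\,dq . \]
On $\Sigma_+$, the factor $e^{ikz(\cos\theta-1)}\zeta_1(\theta)$ is $1+O(q^2/R)$, and $\hat f$ is rapidly decreasing. By Plancherel's theorem, $b-v_k[a_R]$ is $O(1/R)$ in $L^2(dy)$, also after applying $\nabla$ and $R^{-1}\partial_k$. Again $\EE_R\to0$.

Let $\Theta_R(\theta)=\iota^{-1}(cR\sin\theta)$. In the variable $\tau=cR\sin\theta$,
\[ e^{-i\alpha_R+i\pi/4}\,\iota_*\Theta_{R*}a_R=(\cos\theta)^{1/2}\zeta_1(\theta)\,\mathcal F_k\iota_*a\ \longrightarrow\ \mathcal F_k\iota_*a\qquad\text{in }L^2 . \]
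For each fixed $R$, the isometry $e^{-i\alpha_R+i\pi/4}\Theta_{R*}$ is realizable by item~1 and Prop.~\ref{Pp}. Realizing it behind $\tilde W_R$, for a large $R$, proves item~2. \mybox

\section{Control of the Wave Operators}\label{Sw}

\subsection{Products of Realizable Transformations}
Fix $\delta$. A \emph{chain} is a finite sequence $P_0=1$, $P_i=U_iP_{i-1}$ for $1\le i\le N$, where each $U_i$ is unitary and realizable in some wedge of half-angle $\delta$. Consider a strongly continuous path of unitaries $Q(s)$, $0\le s\le1$, with $Q(0)=1$. It is \emph{traceable} if, for each $\eps>0$ and each finite $F\subset\HH$, there are a chain and numbers $s_i\in[0,1]$ with $s_N=1$, such that $\|(P_i-Q(s_i))\psi\|<\eps$ for all $i$ and all $\psi\in F$.

\begin{lem}[All Paths Are Traceable]\label{Lt}
If $h$ is bounded and self-adjoint and commutes with $H_0$, then $s\mapsto e^{ish}$ is traceable, for every $\delta$.
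\end{lem}

\noindent\textbf{Proof}: 1. Let $\lie$ be the set of bounded self-adjoint $h$ such that $s\mapsto e^{is\tau h}$ is traceable for all real $\tau$. If $Q_1$ and $Q_2$ are traceable, so is the path $Q_1$ followed by $Q_2(\cdot)Q_1(1)$. A strong limit of traceable paths, uniform in $s$, is traceable. The piecewise exponential paths in the product formulas for $h+h'$ and $i[h,h']$ converge uniformly in norm. Hence $\lie$ is a real vector space, closed under $i[\cdot,\cdot]$ and under bounded strong limits. Its unit ball is convex and strongly closed, thus weakly closed. By the Krein--\v Smulian theorem, $\MM=\lie+i\lie$ is a $\sigma$-weakly closed Lie algebra. It is invariant under taking adjoints.

2. By Prop.~\ref{Pp}, $\lie$ contains $\alpha(k)1_{J_1}(\ph)$ for every bounded smooth real $\alpha$ and every arc $J_1$ of length at most $2\delta$, in any system of coordinates. So $\MM$ contains all bounded functions of the momentum in any plane, in particular all $e^{ix_0\cdot p}$. Thus it contains the maximal abelian algebra $\mathcal D$ of bounded functions of $p$.

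3. We show that $\MM$ is an algebra. Let $P,Q\in\mathcal D$ be projections with $PQ=0$. If $X\in\MM$, then $-[P,[Q,X]]=PXQ+QXP$ belongs to $\MM$, and so does its commutator $PXQ-QXP$ with $P$. Thus $PXQ\in\MM$.

Conversely, suppose that $X$ is bounded and $PXQ\in\MM$ for all such $P,Q$. Then $X-\sum P_iXP_i\in\MM$ for every finite partition of unity by projections $P_i\in\mathcal D$. As the partitions are refined, $\sum P_iXP_i$ has a weak cluster point. This point commutes with $\mathcal D$, so it lies in $\mathcal D$. Hence $X\in\MM$.

By this criterion, $X,Y\in\MM$ implies $PX,YQ\in\MM$. So $PXYQ=[PX,YQ]\in\MM$, and the criterion gives $XY\in\MM$. Thus $\MM$ is a von Neumann algebra.

4. Its commutant is contained in $\mathcal D$. Let $f(p)$ belong to the commutant. For an arc $J_1\subset J$, the operator $h=\Phi^*1_{J_1}(\ph)\Phi$ is in $\lie$, because $e^{ish}=\Phi^3e^{is1_{J_1}}\Phi$ is realizable by Props.~\ref{Pp} and~\ref{Pw}. Transfer $f$ from $J$ to $\R$ by $\iota$. For almost all values of $k$ and of the remaining momenta, it commutes with the spectral projections of $-i\,d/d\tau$, so it is constant. Therefore $f$ is invariant under rotations in every plane, and it is a function of $|p|$. By the bicommutant theorem, $\MM$ contains every bounded operator that commutes with $H_0$. \mybox

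\subsection{Steering with Small Deviation}
The second inequality below is the key to the existence of the wave operators in the limit. If a vector is almost fixed by $U_\pm$, then its whole time evolution is almost unchanged.

\begin{prop}[Steering]\label{Ps}
Let $H$ be finite, and let $U_\pm$ be unitaries commuting with $H_0$. Assume that
\[ \text{(i) } U_-=\CC U_+\CC,\qquad\text{or}\qquad\text{(ii) } U_-=1 . \]
For each $\eps>0$ and each finite $F\subset\HH$ there is an $\eps$-small perturbation $(W,A')$, with $A'=0$ in case (i) and $x\cdot A'=0$ in case (ii), such that the perturbed Hamiltonian $H'$ satisfies, for $\psi\in F$,
\begin{equation}\label{steer} \|\Omega_\pm(H')U_\pm\psi-\Omega_\pm(H)\psi\|<\eps,\qquad d_\pm(H,H';\psi)<\|U_\pm\psi-\psi\|+\eps . \end{equation}
\end{prop}

\noindent\textbf{Proof} in case (i): We have $\Omega_{-t}(H)=\CC\,\Omega_t(\CC H\CC)\,\CC$, and $\CC H\CC$ is finite. So it suffices to obtain the inequalities with the upper sign for finitely many test pairs $(H,\psi)$ at once.

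Write $U=U_+=e^{ih}$ with $\|h\|\le\pi$, where $h$ commutes with $H_0$. By the spectral theorem, $\|e^{ish}\psi-\psi\|\le\|U\psi-\psi\|$ for $0\le s\le1$. Choose $\delta$ so small that $2\|1_\Gamma(p)\psi\|<\eps/8$ for all wedges of half-angle $\delta$ and all test vectors. Lemma~\ref{Lt} gives a chain with
\[ \|P_N\psi-U\psi\|<\eps/8,\qquad\|P_i\psi-\psi\|<\|U\psi-\psi\|+\eps/8 . \]
Choose $W_1,\dots,W_N$ successively, and put $H^i=H+W_1+\dots+W_i$. Here $W_i$ is $\eps/N$-small and realizes $U_i$ on the pairs $(H^{i-1},P_{i-1}\psi)$, with error less than $\eps/(8N)$. Then $\|\Omega_+(H^i)P_i\psi-\Omega_+(H)\psi\|<\eps/8$. For $H'=H^N$ this gives the first inequality in (\ref{steer}). It also gives
\[ \|\Omega_+(H^i)\psi-\Omega_+(H)\psi\|<\|U\psi-\psi\|+\eps/4 . \]
Before choosing $W_i$, fix $T$ such that
\[ \|\Omega_t(H^{i-1})\psi-\Omega_t(H)\psi\|<\|U\psi-\psi\|+3\eps/8\qquad\text{for }t\ge T . \]
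For $t\ge T$ we estimate the effect of $W_i$ by (\ref{loc}). For $0\le t\le T$, it changes $\Omega_t$ by at most $T\|W_i\|_\infty$. So if $W_i$ is small enough,
\[ d_+(H,H^i;\psi)\le\max\big\{d_+(H,H^{i-1};\psi),\ \|U\psi-\psi\|+\eps/2\big\}+\eps/(4N). \]
Induction on $i$ yields the second inequality. \mybox

\subsection{Gauge Transformation and Nonreciprocal Elements}
\textbf{Proof} of Prop.~\ref{Ps} in case (ii): Write $U=U_+=e^{ih}$. Let $\Pi$ be the projection onto spherical harmonics of degree at most $l$. Since $e^{i\Pi h\Pi}\to U$ strongly as $l\to\infty$, we may assume $U-1=\Pi(U-1)\Pi$. Put $\Lambda(x)=Nx_1/|x|$ and $G=e^{i\Lambda(p)}$. Then $\Lambda$ is odd and $\CC G\CC=G$. By the Riemann--Lebesgue lemma on the sphere and dominated convergence, $\Pi G^2\to0$ strongly as $N\to\infty$. Fix $N$ so that $\|\Pi G^2\psi\|<\eps/8$ for $\psi\in F$.

Let $\chi_R=\chi(|x|/R)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Let $H^R$ be obtained from $H$ by adding the transversal vector potential $\chi_R\nabla\Lambda$. As in \cite{lt}, write
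\[ \nabla\Lambda\cdot p=|x|^{-2}\sum_{j,l}x_j(\partial_l\Lambda)(x_jp_l-x_lp_j). \]
The coefficients are $O(|x|^{-2})$, and the angular momenta commute with $H_0$. The other new terms in $H^R$ are $O(|x|^{-2})$ as well. So for $\hat\psi\in C_0^\infty(\R^\nu\setminus\{0\})$ the Cook integrand is $O(\langle t\rangle^{-2})$, uniformly in $R$. By Lemma~\ref{Lc} and density, $d_\pm(H,H^R;\psi)\to0$ for every $\psi$. Fix $R$ large.

The Hamiltonian $K=e^{-i\chi_R\Lambda}H^Re^{i\chi_R\Lambda}$ is finite. For any electric potential $W$,
\[ \Omega_t(H^R+W)=e^{i\chi_R\Lambda}\,\Omega_t(K+W)\,\big(e^{itH_0}e^{-i\chi_R\Lambda}e^{-itH_0}\big). \]
The last factor converges strongly to $e^{-i\Lambda(\pm p)}=G^{\mp1}$ as $t\to\pm\infty$; this is the gauge transformation formula \cite[Sec.~4.3]{ju}. On a bounded time interval, the effect of $W$ is $O(\|W\|_\infty)$. Hence
\[ d_\pm(H^R,H^R+W;\psi)\le d_\pm(K,K+W;G^{\mp1}\psi)+o(1)\qquad(\|W\|_\infty\to0). \]
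Choose $W$ by case (i) for $K$, the unitary $\tilde U=G^{-1}UG$ and the vectors $G^{\mp1}\psi$, with a very small tolerance. For $t\to+\infty$ we get, with arbitrary precision,
\begin{align*}
\Omega_+(H^R+W)U\psi&=e^{i\chi_R\Lambda}\Omega_+(K+W)\tilde UG^{-1}\psi\\
&\approx e^{i\chi_R\Lambda}\Omega_+(K)G^{-1}\psi=\Omega_+(H^R)\psi .
\end{align*}
Up to an arbitrarily small error, $d_+(H^R,H^R+W;\psi)$ is bounded by $\|(\tilde U-1)G^{-1}\psi\|=\|U\psi-\psi\|$. In the same sense, $d_-(H^R,H^R+W;\psi)$ is bounded by
\[ \|(\CC\tilde U\CC-1)G\psi\|=\|(\CC U\CC-1)G^2\psi\|\le2\|\Pi G^2\psi\|<\eps/4 . \]
Finally, subtract $\chi_{R'}\nabla\Lambda$ from the vector potential. By Lemma~\ref{Lc} again, the effect on $d_\pm$ tends to $0$ as $R'\to\infty$. The resulting $A'=(\chi_R-\chi_{R'})\nabla\Lambda$ is transversal, compactly supported and zero for $|x|\le R$. It satisfies $|\partial^\alpha A'|\le C_{\alpha,N}|x|^{-1-|\alpha|}$ uniformly in $R$ and $R'$. So the perturbation is $\eps$-small if $R$ was chosen large enough. \mybox

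\section{Construction of the Field}\label{Sf}
This section contains the proof of Thm.~\ref{Tm}.

\subsection{The Inductive Step}
Let $(\phi_i)$ be dense in $\HH$. Let $f_l\in C_0^\infty(0,\infty)$ increase pointwise to $1$. Fix $\eps>0$ so small that the $\eps$-ball around $(V_1,A_1)$ lies in the given neighborhood and $|x|\le1/\eps$ contains the given ball. Let $H_1$ have the potentials $(V_1,A_1)$, and put $F_1=\emptyset$. We construct finite Hamiltonians $H_j$, with scattering operators $S_j$, and increasing finite sets $F_j$ with these properties:
\begin{enumerate}
\item[(a)] $\|(S_j-S)\psi\|\le2^{-j}$ and $\|(S_j^*-S^*)\psi\|\le2^{-j}$ for $\psi\in F_j$.
\item[(b)] $d_\pm(H_j,H_{j+1};\psi)\le2^{1-j}$ for $\psi\in F_j$.
\item[(c)] For $i,l\le j$, we have $\phi_i\in F_{j+1}$, and $f_l(H_j)\phi_i$ is within $2^{-j}$ of each of the two sets $\Omega_\pm(H_{j+1})F_{j+1}$.
\item[(d)] $H_{j+1}$ arises from $H_j$ by a $2^{-j}\eps$-small perturbation. Its vector part is transversal, and it is zero for item~2.
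\end{enumerate}
Suppose that $H_j$ and $F_j$ satisfy (a), and put $Z=SS_j^*$. We first choose $U_\pm$ as in Prop.~\ref{Ps} with
\begin{equation}\label{choice} U_+S_jU_-^*=S,\qquad\|U_\pm\psi-\psi\|\le2^{-j}\quad(\psi\in F_j). \end{equation}
For item~1, take $U_+=Z$ and $U_-=1$. Then (\ref{choice}) holds because $\|Z\psi-\psi\|=\|(S_j^*-S^*)\psi\|$.

For item~2, both $S$ and $S_j$ are reciprocal, so $\CC Z\CC=S^*S_j=S_j^*Z^*S_j$. Write $Z=e^{ih}$, where the spectral measure of $h$ is concentrated on $(-\pi,\pi]$. This logarithm is unique, so $\CC h\CC=S_j^*hS_j$. Take $U_+=e^{ih/2}$ and $U_-=\CC U_+\CC=S_j^*e^{-ih/2}S_j$. Then $U_+S_jU_-^*=ZS_j=S$. Moreover, $\|U_+\psi-\psi\|\le\|Z\psi-\psi\|$ and $\|U_-\psi-\psi\|\le\|S^*S_j\psi-\psi\|$. This proves (\ref{choice}).

Let $F_{j+1}$ consist of $F_j$ and of the vectors
\[ \phi_i,\qquad U_\pm\,\Omega_\pm(H_j)^*f_l(H_j)\phi_i\qquad(i,l\le j). \]
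Prop.~\ref{Ps} gives a sequence of arbitrarily small perturbations $H'$ of $H_j$, which satisfy (b), and for which $\Omega_\pm(H')\to\Omega_\pm(H_j)U_\pm^*$ strongly. Their scattering operators converge weakly to $U_+S_jU_-^*=S$. All of these operators are unitary, so the convergence is strong, also for the adjoints. By the completeness of $\Omega_\pm(H_j)$,
\[ \Omega_\pm(H')\,U_\pm\,\Omega_\pm(H_j)^*f_l(H_j)\phi_i\to f_l(H_j)\phi_i . \]
So a late member $H_{j+1}$ of the sequence satisfies (b), (c), (d), and (a) for $j+1$.

\subsection{Existence and Completeness of Wave Operators}
By (d), the potentials converge in $\PP$ to a pair $(V,A)$ in the given neighborhood, which has the required values on the ball and the required vector part. Let $H$ be its Hamiltonian. Then $H_j\to H$ in the norm resolvent sense, so $\Omega_t(H_j)\to\Omega_t(H)$ strongly for each $t$. By (b),
\begin{equation}\label{unif} d_\pm(H_j,H;\psi)\le2^{2-j}\qquad(\psi\in F_j). \end{equation}
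For $\psi$ in the dense set $\bigcup F_j$, the function $t\mapsto\Omega_t(H)\psi$ is thus a uniform limit of functions that converge as $t\to\pm\infty$. So $\Omega_\pm(H)$ exist, and they are the strong limits of $\Omega_\pm(H_j)$. Hence $\Omega_+(H)^*\Omega_-(H)$ is the weak limit of $S_j$, which is $S$ by (a).

By (c) and (\ref{unif}), the distance of $f_l(H_j)\phi_i$ from $\Ran\Omega_\pm(H)$ is at most $3\cdot2^{-j}$. These ranges are closed, so they contain every $f_l(H)\phi_i$. Thus they contain the spectral subspace of $H$ for $(0,\infty)$. The opposite inclusion follows from the intertwining relation. Thm.~\ref{Tm} is proved. \mybox

\section{High-Energy Limit for Integrable Field Strength}\label{Sh}
Here we prove Thm.~\ref{Ts}. No control of $\Omega_\pm$ at high energies is available, so we use only the momentum transfer. We may assume $1<\mu\le2$. Put $\pi=p-A$ and $w=\langle x\rangle^{-\mu/2}$. Let $\phi(t)=e^{-itH}\phi$ with $\phi$ in a bounded spectral subspace of $H$. Then
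\begin{equation}\label{force} \frac d{dt}(\phi,\pi\phi)=\re\big(\phi,(2B\pi-\nabla V)\phi\big). \end{equation}

\subsection{A Propagation Estimate}
Let $\rho(x)$ be radial with $\rho'(r)=c\int_0^r\langle s\rangle^{-\mu}ds$ and $\rho'(\infty)=1$. Then $\nabla^2\rho\ge cw^2$ and $|\Delta^2\rho|\le Cw^2$. For $M(t)=\re(\phi,\nabla\rho\cdot\pi\phi)$, the magnetic Morawetz identity \cite{fv} reads
\[ M'=2(\pi\phi,\nabla^2\rho\,\pi\phi)-\tfrac12(\phi,\Delta^2\rho\,\phi)+\re\big(\phi,\nabla\rho\cdot(2B\pi-\nabla V)\phi\big). \]
As commutator identities, this and (\ref{force}) hold on the core $C_0^\infty$ and extend by continuity in the graph norm of $H$. We conclude that
\begin{equation}\label{m1} \|w\pi\phi\|^2\le CM'+C\|w\phi\|^2 . \end{equation}
Also $\re(w^2\phi,(H-u^2)\phi)=\|w\pi\phi\|^2-u^2\|w\phi\|^2+O(\|w\phi\|^2)$. So for large $u$,
\begin{equation}\label{m2} \tfrac34u^2\|w\phi\|^2\le CM'+\|w\phi\|\,\|w(H-u^2)\phi\| . \end{equation}
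Let $\HH_u$ be the spectral subspace $|H-u^2|\le u^2/2$. Let $K_T$ be the supremum of $\int_{-T}^T\|w\phi(t)\|^2dt$ over unit vectors of $\HH_u$. For these vectors $|M|\le Cu$, so (\ref{m2}) gives $\frac34u^2K_T\le Cu+\frac12u^2K_T$. Together with (\ref{m1}),
\begin{equation}\label{m3} \int_\R\big(u\|w\phi(t)\|^2+u^{-1}\|w\pi\phi(t)\|^2\big)dt\le C\|\phi\|^2\qquad(\phi\in\HH_u). \end{equation}

\subsection{The Momentum Transfer}
Fix a normalized $\phi_0\in C_0^\infty$ and a unit vector $\omega$. Let $\phi_u$ be the projection of $e^{iu\omega\cdot x}\phi_0$ onto $\HH_u$. Since $\|(H-u^2)e^{iu\omega\cdot x}\phi_0\|=O(u)$, we have $\|\phi_u-e^{iu\omega\cdot x}\phi_0\|=O(1/u)$ and $\|\pi\phi_u(t)\|\le u+O(1)$. By (\ref{force}) and (\ref{m3}), $(\phi_u(t),\pi\phi_u(t))=u\omega+O(1)$. Hence $\|(\pi-u\omega)\phi_u(t)\|^2=O(u)$, uniformly in $t$. Moreover,
\[ e^{-iu\omega\cdot x}\,\frac{H-u^2}{2u}\,e^{iu\omega\cdot x}=\omega\cdot\pi+\frac H{2u}\ \longrightarrow\ \omega\cdot\pi \]
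in the strong resolvent sense. So $|\phi_u(\tau/2u)|^2\to|\phi_0(\cdot-\tau\omega)|^2$ in $L^1$, locally uniformly in $\tau$. It follows that
\[ u^{-1}M(\tau/2u)\to m(\tau):=\int\omega\cdot\nabla\rho(x+\tau\omega)\,|\phi_0(x)|^2dx,\qquad m(\pm\infty)=\pm1 . \]
Integrate (\ref{m2}) and (\ref{m1}) over $|t|\ge\tau/2u$. Use $|M|\le u+O(1)$, and apply (\ref{m3}) to $\phi_u$ and to $(H-u^2)\phi_u$. This gives
\begin{multline}\label{tail} \limsup_{u\to\infty}\int_{|t|\ge\tau/2u}\big(u\|w\phi_u(t)\|^2+u^{-1}\|w\pi\phi_u(t)\|^2\big)dt\\
\le C\big(2-m(\tau)+m(-\tau)\big), \end{multline}
which tends to $0$ as $\tau\to\infty$.

By completeness, $\phi_u=\Omega_-\psi=\Omega_+S\psi$ for some $\psi$ of bounded energy. Since $A\to0$ at infinity, $(\phi_u(t),\pi\phi_u(t))$ tends to $(\psi,p\psi)$ as $t\to-\infty$ and to $(S\psi,pS\psi)$ as $t\to+\infty$. These limits agree, as $S$ commutes with $p$. So the integral of (\ref{force}) over $\R$ vanishes. By (\ref{tail}) we may let $u\to\infty$ in this integral, and we find
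\[ \int|\phi_0(x)|^2\int_\R B(x+\tau\omega)\,\omega\,d\tau\,dx=0 . \]
Thus on every two-dimensional plane, the component of $B$ along that plane has vanishing X-ray transform. This transform is injective on continuous functions $f=O(|x|^{-\mu})$ in the plane. Indeed, averaging over the lines through a point gives $f*|x|^{-1}$, and this Riesz potential is injective on $L^q$ for $1<q<2$. Hence $B=0$.

Now multiply the integral of (\ref{force}) by $2u$ and pass to the limit again. This shows that $\nabla V$ has vanishing X-ray transform. So $V$ is constant, and therefore zero. \mybox

\section{Concluding Remarks}\label{Sc}

\subsection{The Exponents}
A guide of width $\ell$ has depth $\ell^{-2}$ and exerts a force of size $\ell^{-3}$. To turn a particle through a fixed angle within a distance $R$, this force must exceed the centrifugal force $k^2/R$. This gives $\ell\ll R^{1/3}$, which explains both exponents $2/3$ and $1$. Three questions are not settled here:
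\begin{itemize}
\item Are there invisible fields of strength exactly $O(1/|x|)$?
\item If only $|V|\le C\langle x\rangle^{-\rho}$ is assumed, uniqueness holds for $\rho>1$ \cite{ew} and fails for $\rho<2/3$ by Thm.~\ref{Tm}. What happens in between?
\item Thm.~\ref{Ts} excludes invisibility. Does $S$ distinguish any two fields that satisfy its hypotheses?
\end{itemize}

\subsection{Where the Information Goes}
Each $H_j$ in Sec.~\ref{Sf} is finite, so it is determined by $S_j$ up to gauge. The operators $S_j$ converge strongly, but no uniformity in the energy or in the impact parameter is claimed. Every step moves the trace of the inner field to states that have not yet been corrected, and in the limit no trace remains. The phase plates produce time advances, and for this they use negative values of $V$. We do not know whether uniqueness can fail for nonnegative Hamiltonians, in particular for purely magnetic fields.

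\end{document}
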